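\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\def\cqfd{\hfill$\square$}
\def\dem{\noindent\emph{Proof {\large $-$}} }
\def\Tr{\mathrm{Tr}}
\def\Id{\mathbf{1}}
\def\In{\mathcal{I}}
\def\Out{\mathcal{O}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathbb{Z}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\begin{frontmatter}

\title{Chordless circuits and non-causal correlations in quantum causal
models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum process whose causal structure is a directed graph
$G$, possibly with circuits. Tselentis and Baumeler proved that a
classical process only produces causal correlations when the circuits of
$G$ are chordless, and they conjectured the same for quantum processes.
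Our main result disproves this conjecture. We give a graph on $25$
vertices, with chordless circuits and a feedback vertex set of size two,
on which quantum processes violate a causal inequality by an arbitrarily
large factor. Their consistency is proved by clamping a feedback vertex
set, a step resembling one used by Richard to bound the number of fixed points of a
discrete dynamical system. We also show that the size two is optimal: if,
in each strong component of $G$, some vertex meets all the circuits, then
every quantum process on $G$ only produces causal correlations.
\end{abstract}

\begin{keyword}
Quantum causal model \sep Causal inequality \sep Chordless circuit \sep
Feedback vertex set \sep Fixed point.
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper deals with the correlations that several laboratories can
observe when the graph of their mutual influences has circuits. The
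question comes from the foundations of quantum theory, in the following
way.

In the framework of Oreshkov, Costa and Brukner \cite{OCB12}, each
laboratory receives a quantum system, acts on it once, and sends a system
out. The laboratories are linked by a \emph{process}, which is only
required to give well defined probabilities whatever they do. No global
order is assumed. Some processes, even classical ones \cite{BW16}, produce
\emph{non-causal} correlations, which cannot be obtained by letting the
laboratories act one after the other, even in a random and adaptive order.
Barrett, Lorenz and Oreshkov \cite{BLO21} describe a large class of
processes by \emph{quantum causal models}. Such a model is carried by a
directed graph, its \emph{causal structure}, which has an edge from $u$ to
$v$ when the system received by $v$ depends on the one sent by $u$.
Circuits are needed for non-causal correlations, but the quantum switch
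shows that they are not enough \cite{BLO21,OG16}. This leads to the
question: \emph{Which causal structures force the correlations to be
causal?}

Tselentis and Baumeler \cite{TB23} proved that a causal structure is
always a \emph{siblings-on-cycles} graph: each circuit contains two
vertices with a common parent. Call a graph \emph{chordless} if each of
its (directed, elementary) circuits is an induced subgraph. For classical
processes they obtained the following answer.

\begin{theorem}\label{intro:classical}{\emph{\bf\cite{TB23}}}
A classical deterministic process whose causal structure is a chordless
siblings-on-cycles graph only produces causal correlations.
\end{theorem}

They conjectured that the restriction to classical processes can be
dropped.

\begin{conjecture}\label{conj}{\emph{\bf\cite[Conjecture 2]{TB23}}}
A quantum process whose causal structure is a chordless siblings-on-cycles
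graph only produces causal correlations.
\end{conjecture}

Baumeler and Wolf \cite{BW24} later extended
Theorem~\ref{intro:classical} to a larger class of graphs. Their result is
again classical, and they point out the obstacles to a quantum version. To
our knowledge the conjecture has remained open. We show that it is false.
In a weak form, our main result reads:

\begin{theorem}\label{intro:main}
There is a quantum process that produces non-causal correlations and whose
causal structure is a chordless siblings-on-cycles graph with a feedback
vertex set of size two.
\end{theorem}

Together, Theorems~\ref{intro:classical} and~\ref{intro:main} give a
causal structure on which a causal inequality can be violated with quantum
systems but not with classical ones. Our second result shows that a
smaller feedback vertex set is impossible, with or without chords.

\begin{theorem}\label{intro:one}
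A quantum process whose causal structure has a feedback vertex set of size
at most one only produces causal correlations.
\end{theorem}

The method has an analogue in the study of discrete dynamical systems. To bound
the number of fixed points of a map, Richard \cite{R09} takes a set $I$ of
vertices meeting the positive circuits of the interaction graph, cuts the
range of these vertices into cells, and clamps them in one cell at a time.
Each clamped system has a unique attractor, and it remains to sum over the
cells (see \cite{A08,Ri07} for earlier forms of the bound). Now the total
probability of a process is an operator-valued count of fixed points. We
compute it by a similar summation, and we obtain a criterion for
consistency that does not require the projectors controlling the process
to commute. This leaves room for a contextuality inequality, that of the
complement of a $9$-cycle \cite{CDLP13}, which we turn into a causal
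inequality. Theorem~\ref{intro:one} is also proved by a decomposition into
cells, defined this time by projectors.

Section~\ref{sec:models} gives the definitions and the causal inequality.
Section~\ref{sec:feedback} contains the criterion for consistency, and
Section~\ref{sec:main} the counterexample. In Section~\ref{sec:causal} we
prove a stronger form of Theorem~\ref{intro:one}, which includes a
corrected version of the conjecture. Section~\ref{sec:comments} discusses
the role of contextuality, the criterion of Baumeler and Wolf, and unitary
processes.

\section{Quantum causal models and causal correlations}\label{sec:models}

Let $G$ be a finite directed graph without loops, with vertex set $V$. If
$uv$ is an edge, then $u$ is a \emph{parent} of $v$ and $v$ is a
\emph{child} of $u$. A \emph{feedback vertex set} is a set of vertices
meeting every circuit.

Each vertex $v$ has an input space $\In_v$ and an output space $\Out_v$,
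which are Hilbert spaces of finite dimension. For $K\subseteq V$ we write
$\Out_K=\bigotimes_{v\in K}\Out_v$, and similarly $\In_K$. An operator on
some of these factors is identified with its tensor product with the
identity on the others, and we say that it is \emph{trivial} on the
latter. We use the Choi representation: a \emph{channel} from $\mathcal H$
to $\mathcal H'$ is a positive semidefinite operator on $\mathcal
H\otimes\mathcal H'$ whose partial trace over $\mathcal H'$ is $\Id$.

\begin{definition}{\emph{\bf\cite{BLO21,TB23}}}
A \emph{quantum causal model} on $G$ is a family $(\rho_v)_{v\in V}$ of
pairwise commuting operators, where $\rho_v$ is a channel from the output
spaces of the parents of $v$ to $\In_v$. It is \emph{faithful} if $\rho_v$
is not trivial on $\Out_u$, for each edge $uv$. It is \emph{consistent} if
$W=\prod_v\rho_v$ satisfies
\[
\Tr\Big[W\bigotimes_{v\in V}M_v\Big]=1
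\]
for all channels $M_v$ from $\In_v$ to $\Out_v$.
\end{definition}

A \emph{quantum process with causal structure $G$} is the operator $W$ of
a faithful and consistent model on $G$.

In an experiment, each vertex $v$ is given a setting $x_v$ and returns an
outcome $a_v$, both in finite sets. It uses an \emph{instrument}, that is,
positive semidefinite operators $M_v^{a_v|x_v}$ whose sum over $a_v$ is a
channel from $\In_v$ to $\Out_v$ for each $x_v$. The \emph{correlation}
produced is
\[
p(a|x)=\Tr\Big[W\bigotimes_{v\in V}M_v^{a_v|x_v}\Big].
\]

\begin{definition}{\emph{\bf\cite{AGCB16,OG16}}}
Every correlation on one vertex is \emph{causal}. A correlation on a
larger set $V$ is \emph{causal} if it is a convex combination of
correlations of the form
\begin{equation}\label{eq:causal}
p_v(a_v|x_v)\,p_{a_v,x_v}(a_{V\setminus v}|x_{V\setminus v}),
\end{equation}
where $v\in V$ and each $p_{a_v,x_v}$ is a causal correlation on
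$V\setminus v$.
\end{definition}

The next inequality says that the vertex acting last cannot affect the
others. Inequalities of this kind are due to Abbott, Giarmatzi, Costa and
Branciard \cite{AGCB16}. We prove the form that we need.

\begin{lemma}\label{lem:inequality}
Let $T$ be a non-empty subset of $V$. Suppose that the vertices of $T$
have settings and outcomes in $\{0,1\}$, and that the others have only one
setting and one outcome. Let $e_j\in\{0,1\}^T$ be the setting that equals
$1$ at $j$ only. If $p$ is causal, then
\begin{equation}\label{eq:inequality}
p(a_T=0\,|\,0)\leq\sum_{j\in T}p(a_{T\setminus j}=0\,|\,e_j).
\end{equation}
\end{lemma}

\dem
If $|T|=1$ the right-hand side is $1$. Otherwise we use induction on
$|V|$, and by linearity we may assume that $p$ has the form
(\ref{eq:causal}). If $v\notin T$ the induction hypothesis applies
directly. If $v\in T$, we apply it to $p_{0,0}$ and $T\setminus v$, and we
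multiply by $p_v(0|0)$. This gives (\ref{eq:inequality}) without the
non-negative term $j=v$.\cqfd

\section{Feedback vertex sets and consistency}\label{sec:feedback}

Our models are Boolean networks in which some local functions take
projectors as values.

\begin{definition}
Let $D$ be a directed graph without loops on a set $N$, and let $\mathcal
H$ be a Hilbert space of finite dimension. A \emph{projective network} on
$D$ is a family of orthogonal projectors $Q_v(y)$ on $\mathcal H$, for
$v\in N$ and $y\in\{0,1\}^N$, such that $Q_v(y)$ only depends on the
values of $y$ at the parents of $v$, and such that $Q_u(y)$ and $Q_v(y)$
commute for all $u,v,y$. A vertex $v$ is \emph{Boolean} if
$Q_v(y)\in\{0,\Id\}$ for all $y$.
\end{definition}

[Nothing is required of $Q_u(y)$ and $Q_v(y')$ for $y\neq y'$. At a
Boolean vertex we regard $Q_v$ as a function with values in $\{0,1\}$.]

A projective network defines a quantum causal model as follows. We add to
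$D$ a vertex $s$, with $\In_s=\mathbb C$ and $\Out_s=\mathcal H$, and an
edge from $s$ to each vertex that is not Boolean. For $v\in N$ we take
$\In_v=\Out_v=\mathbb C^2$. Writing $Q_v^1=Q_v$ and $Q_v^0=\Id-Q_v$, we
set $\rho_s=1$ and
\[
\rho_v=\sum_{y\in\{0,1\}^N}~\sum_{b\in\{0,1\}}
Q_v^b(y)\otimes\pr{y}_{\Out_N}\otimes\pr{b}_{\In_v}.
\]
The operator $\rho_v$ is a projector, its trace over $\In_v$ is $\Id$, and
it is trivial on $\Out_u$ unless $u$ is a parent of $v$. These operators
commute, so we do have a quantum causal model. If $s$ prepares the state
$\sigma$, then for all operators $M_v$,
\begin{equation}\label{eq:born}
\Tr\Big[W\Big(\sigma\otimes\bigotimes_{v\in N}M_v\Big)\Big]
=\sum_{b,y\in\{0,1\}^N}\Tr\Big[\sigma\prod_{v\in N}Q_v^{b_v}(y)\Big]
\prod_{v\in N}\langle b_vy_v|M_v|b_vy_v\rangle .
\end{equation}

\begin{lemma}\label{lem:clamp}
Consider a projective network on $D$ and a set $I\subseteq N$ such that:
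\begin{enumerate}
\item[(i)] the vertices outside $I$ are Boolean;
\item[(ii)] $Q_i(y)Q_j(y)=0$ for all $y$ and all distinct $i,j\in I$;
\item[(iii)] each circuit of $D$ has at least two vertices in $I$.
\end{enumerate}
Then the associated model is consistent.
\end{lemma}

\dem
If $M_v$ is a channel, the numbers $\langle b_vy_v|M_v|b_vy_v\rangle$ form
a stochastic matrix, which is a convex combination of maps
$\mu_v:\{0,1\}\to\{0,1\}$. So we fix such maps, and we write
$\mu(b)=(\mu_v(b_v))_{v\in N}$. By (\ref{eq:born}) it is enough to prove
that
\begin{equation}\label{eq:count}
\sum_{b\in\{0,1\}^N}~\prod_{v\in N}Q_v^{b_v}(\mu(b))=\Id.
\end{equation}
[When $\mathcal H=\mathbb C$, the left-hand side is the number of fixed
points of the Boolean network $b\mapsto(Q_v(\mu(b)))_{v\in N}$.]

For $c\in\{0,1\}^I$, we clamp $I$ at $c$ by considering the Boolean
network $F^c$ with components
\[
f^c_v(b)=\left\{
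\begin{array}{ll}
c_v&\textrm{if }v\in I\\
Q_v(\mu(b))&\textrm{if }v\notin I.
\end{array}\right.
\]
Since $I$ is a feedback vertex set, $F^c$ has a unique fixed point $b^c$,
computed along a topological order of $D-I$. By (i), a term of
(\ref{eq:count}) vanishes unless $b=b^c$, where $c$ is the restriction of
$b$ to $I$. With $y^c=\mu(b^c)$, the left-hand side of (\ref{eq:count}) is
therefore
\[
\sum_{c\in\{0,1\}^I}~\prod_{i\in I}Q_i^{c_i}(y^c).
\]
By (ii), only $c=0$ and the unit vectors $c=e_i$ contribute, and the sum
equals
\begin{equation}\label{eq:cells}
\Id-\sum_{i\in I}Q_i(y^0)+\sum_{i\in I}Q_i(y^{e_i}).
\end{equation}
The points $b^0$ and $b^{e_i}$ can only differ at $i$ and at the vertices
reached from $i$ by a path with no other vertex in $I$. By (iii), none of
these is a parent of $i$. Hence $Q_i(y^{e_i})=Q_i(y^0)$, and
(\ref{eq:cells}) equals $\Id$.\cqfd

\section{Chordless circuits and non-causal correlations}\label{sec:main}

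\begin{theorem}[main result]\label{theo:main}
There exist a chordless siblings-on-cycles graph $G$ on $25$ vertices,
with a feedback vertex set of size two, and a set $T$ of six vertices,
with the following property. For every $\eta>0$, some faithful and
consistent quantum causal model on $G$ produces a correlation $p$, with
settings and outcomes as in Lemma~\ref{lem:inequality}, such that
\[
p(a_T=0\,|\,0)=\frac{\eta^2}{12+\eta^2}
\quad\textrm{and}\quad
\sum_{j\in T}p(a_{T\setminus j}=0\,|\,e_j)\leq\frac{3\eta^4}{12+\eta^2}.
\]
In particular, $p$ is not causal if $3\eta^2<1$.
\end{theorem}

[For $\eta=1/2$ the two values are $4/196$ and $3/196$. Their ratio is
unbounded as $\eta$ tends to $0$.]

\dem
Throughout the proof, $i\in\Z_9$ and $k\in\Z_3$, so that $3k$ is a well
defined element of $\Z_9$.

\emph{The graph.} Let $D$ have nine \emph{tests} $t_i$, nine
\emph{selectors} $g_i$, three \emph{receivers} $r_k$ and three
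\emph{emitters} $m_k$, with the edges
\[
\begin{array}{rclcrcl}
g_i&\to&t_i,~t_{i+1},&\qquad&t_{3k-1},~t_{3k},~t_{3k+1}&\to&r_k,\\
r_k&\to&m_{k+1},&&m_k&\to&g_{3k},~g_{3k+1},~g_{3k+2}.
\end{array}
\]
Let $G$ be obtained by adding a vertex $s$ and an edge from $s$ to each
test.

The circuits of $G$ are those of $D$. Along a circuit, tests, receivers,
emitters and selectors follow each other in this cyclic order. A path of
length four that starts at $t_{3k-1}$, $t_{3k}$ or $t_{3k+1}$ goes through
$r_k$ and $m_{k+1}$, and ends at one of $t_{3k+3},\dots,t_{3k+6}$. So it
is not closed, and
\begin{equation}\label{eq:two}
\textrm{each circuit contains at least two tests and two receivers.}
\end{equation}
Thus $\{r_0,r_1\}$ is a feedback vertex set. Since the tests have the
common parent $s$, the graph $G$ is a siblings-on-cycles graph.

Next, we claim that
\begin{equation}\label{eq:consecutive}
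\textrm{no circuit contains both $t_i$ and $t_{i+1}$.}
\end{equation}
If $i=3k-1$ or $i=3k$, both tests have $r_k$ as their only child, so both
would precede $r_k$ on the circuit. If $i=3k+1$, their parents in $D$ are
among $g_{3k},g_{3k+1},g_{3k+2}$, whose only parent is $m_k$. So both
would come exactly two steps after $m_k$ on the circuit. This proves
(\ref{eq:consecutive}).

Suppose that an edge $uv$ is a chord of a circuit $C$. Then $u$ has two
children on $C$ and $v$ has two parents on $C$. Tests and receivers have
only one child, and the children of an emitter have only one parent. So
$u$ is a selector, and this contradicts (\ref{eq:consecutive}). Hence $G$
is chordless.

\emph{The model.} Let $\mathcal H=\mathbb C^7$, with orthonormal basis
$\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2,\gamma$, and let
\[
u_{3k}=\alpha_k+\beta_k,\qquad
u_{3k+1}=\alpha_k,\qquad
u_{3k+2}=\alpha_k-\beta_k+\eta^2\beta_{k+1}+\eta\gamma .
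\]
We have
\begin{equation}\label{eq:orth}
\langle u_i,u_j\rangle=0\qquad\textrm{unless }j\in\{i-1,i,i+1\}.
\end{equation}
Indeed, among the three vectors of index $k$ the only pair to consider is
$\langle u_{3k},u_{3k+2}\rangle=1-1=0$. Two distinct elements of $\Z_3$
can always be written $k$ and $k+1$. The vectors
$u_{3k+3},u_{3k+4},u_{3k+5}$ involve neither $\alpha_k$ nor $\beta_k$, so
they are orthogonal to $u_{3k}$ and $u_{3k+1}$. Finally, $\langle
u_{3k+2},u_{3k+4}\rangle=0$ and $\langle
u_{3k+2},u_{3k+5}\rangle=-\eta^2+\eta^2=0$.

Let $P_i$ be the orthogonal projector on the line spanned by $u_i$, and
set
\[
\begin{array}{rclcrcl}
Q_{t_i}(y)&=&y_{g_{i-1}}(1-y_{g_i})\,P_i,&\qquad&
Q_{r_k}(y)&=&y_{t_{3k-1}}\vee y_{t_{3k}}\vee y_{t_{3k+1}},\\
Q_{m_{k+1}}(y)&=&y_{r_k},&&
Q_{g_{3k+l}}(y)&=&y_{m_k}\quad(l=0,1,2).
\end{array}
\]
We say that $t_i$ is \emph{enabled} if $y_{g_{i-1}}(1-y_{g_i})=1$. [Each
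selector chooses one of its two children, and a test is enabled when both
of its selectors choose it. This device is borrowed from the classical
models of \cite{TB23}.]

Two consecutive tests are never enabled together. With (\ref{eq:orth}),
this gives $Q_{t_i}(y)Q_{t_j}(y)=0$ for all $y$ and all $i\neq j$. The
other vertices are Boolean, so we have a projective network on $D$, and
its model is carried by $G$. The model is faithful, since each $Q_v$
depends on each parent of $v$ in $D$ and no $P_i$ is scalar. By
(\ref{eq:two}) and Lemma~\ref{lem:clamp}, applied with the set of tests as
$I$, it is consistent.

\emph{The experiment.} The vertex $s$ prepares the pure state defined by
\[
\psi=2(\alpha_0+\alpha_1+\alpha_2)+\eta\gamma,\qquad\|\psi\|^2=12+\eta^2.
\]
The tests and the selectors $g_{3k+1}$ send the bit they receive. The
selectors $g_{3k}$ and $g_{3k+2}$ send its negation. The set $T$ consists
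of the receivers and the emitters. Each $v\in T$ returns the bit it
receives and sends its setting, that is,
$M_v^{a_v|x_v}=\pr{a_v}\otimes\pr{x_v}$.

We now evaluate (\ref{eq:born}). In each non-zero term we have
$a_{m_{k+1}}=x_{r_k}$. Moreover, with $\xi_k=x_{m_k}$, the selectors
$g_{3k},g_{3k+1},g_{3k+2}$ send $1-\xi_k,\xi_k,1-\xi_k$, so that
\[
Q_{t_{3k}}=(1-\xi_{k-1})\xi_kP_{3k},\quad
Q_{t_{3k+1}}=(1-\xi_k)P_{3k+1},\quad
Q_{t_{3k+2}}=\xi_kP_{3k+2}.
\]
The three receivers return $0$ if and only if all the tests receive $0$.
This event has probability
\begin{equation}\label{eq:distance}
\frac{\langle\psi,(\Id-\sum_iQ_{t_i})\psi\rangle}{\|\psi\|^2}
=\frac{\mathrm{dist}(\psi,S_x)^2}{12+\eta^2},
\end{equation}
where $S_x$ is spanned by the vectors $u_i$ of the tests enabled under the
setting $x$. There are three cases.
\begin{enumerate}
\item
Case $x=0$. The emitters return $0$. The enabled tests are $t_1,t_4,t_7$,
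so $S_x$ is spanned by $\alpha_0,\alpha_1,\alpha_2$ and the distance is
$\eta$. Thus $p(a_T=0\,|\,0)=\eta^2/(12+\eta^2)$.
\item
Case $x=e_j$ with $j=r_k$. The emitter $m_{k+1}$ returns $1$, so
$p(a_{T\setminus j}=0\,|\,e_j)=0$.
\item
Case $x=e_j$ with $j=m_k$. The enabled tests are $t_{3k}$, $t_{3k+2}$,
$t_{3k+4}$ and $t_{3k+7}$, and
\[
u_{3k}+u_{3k+2}+2u_{3k+4}+2u_{3k+7}=\psi+\eta^2\beta_{k+1}.
\]
So the distance is at most $\eta^2$, and $p(a_{T\setminus
j}=0\,|\,e_j)\leq\eta^4/(12+\eta^2)$.
\end{enumerate}
Summing over $j$ gives the announced bound, and the last assertion follows
from Lemma~\ref{lem:inequality}.\cqfd

\section{Feedback vertices and causal correlations}\label{sec:causal}

We now give two conditions on the graph that do force causal correlations.

\begin{definition}
Let $R$ be a strong component of $G$. The \emph{sibling classes} of $R$
are the classes of the smallest equivalence relation on $R$ in which two
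vertices with a common parent in $R$ are equivalent.
\end{definition}

\begin{theorem}\label{theo:causal}
Suppose that each strong component $R$ of $G$ satisfies one of the
following conditions:
\begin{enumerate}
\item[(a)] some vertex of $R$ belongs to all the circuits of $R$;
\item[(b)] no circuit of $R$ has two vertices in the same sibling class.
\end{enumerate}
Then every consistent quantum causal model on $G$ only produces causal
correlations.
\end{theorem}

Let $Y$ be an operator on $\mathcal H\otimes\mathcal K$. A \emph{slice} of
$Y$ along $\mathcal K$ is an operator $\Tr_{\mathcal
K}[Y(\Id\otimes\tau)]$, and we call it a \emph{variation} if $\Tr\,\tau=0$.
The operator $Y$ is a sum of tensor products of its slices with operators
on $\mathcal K$, and it is trivial on $\mathcal K$ if and only if all its
variations vanish. An operator that is trivial on $\mathcal K$ commutes
with $Y$ if and only if it commutes with the slices of $Y$.

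\medskip
\dem
Let $L_v$ be the space of slices of $\rho_v$ along $\In_v$. It contains
$\Id$, it is closed under adjoints, and it commutes with $L_u$ for
$u\neq v$. Let $\mathcal M_v$ be the linear span of the channels from
$\In_v$ to $\Out_v$. It is spanned by $\Id$ and by the operators
$m\otimes\tau$ on $\In_v\otimes\Out_v$ with $\Tr\,\tau=0$, and the latter
are linear combinations of differences of two channels.

Consistency is used in the following form. Let $C\subseteq V$, let
$M_v\in\mathcal M_v$ for $v\in C$, and suppose that at least one $M_v$ is
of the form $m\otimes\tau$ with $\Tr\,\tau=0$. Then
\begin{equation}\label{eq:zero}
\Tr_{\In_C\Out_C}\Big[\prod_{v\in C}\rho_v~\bigotimes_{v\in C}M_v\Big]=0.
\end{equation}
To see this, let each $u\notin C$ discard its input and prepare a state
$\sigma_u$. The trace over $\In_u$ removes $\rho_u$ from $W$. By
consistency and multilinearity, the left-hand side of (\ref{eq:zero}) has
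zero trace against $\bigotimes_{u\notin C}\sigma_u$, and these products
span all the operators on $\Out_{V\setminus C}$.

\emph{Sequential simulation.} Fix the instruments. A \emph{protocol} is a
random procedure that repeatedly chooses a vertex not yet called, reads
its setting and draws its outcome, using only what it has read and drawn
so far. A protocol that calls all the vertices produces a causal
correlation, as one sees by conditioning on the first call and using
induction.

A \emph{piece} is a pair $(K,Y)$, where $K\subseteq V$ and $Y$ is a
positive semidefinite operator on $\In_K\otimes\Out_K$. Its \emph{weight}
is $\Tr_{\In_K\Out_K}[Y\bigotimes_{v\in K}M_v^{a_v|x_v}]$, a non-negative
function of $(a_K,x_K)$. A list of pieces is \emph{realizable} if some
protocol always stops by naming a member $(K,Y)$ of the list, having
called exactly the vertices of $K$, and if the probability of naming this
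member with outcomes $a_K$ is its weight. The list reduced to
$(\emptyset,1)$ is realizable, and three operations preserve
realizability.
\begin{enumerate}
\item
\emph{Splitting} $(K,Y+Y')$ into two pieces $(K,Y)$ and $(K,Y')$. The
protocol knows $(a_K,x_K)$, so it can choose between them in proportion to
their weights.
\item
\emph{Merging} $(K,Y)$ and $(K,Y')$ into $(K,Y+Y')$.
\item
\emph{Calling} a vertex $v\notin K$, which replaces $(K,Y)$ by $(K\cup
v,Y\rho_v)$. This is allowed if $\rho_v$ commutes with $Y$ and $Y\rho_v$
is trivial on $\Out_u$ for all $u\notin K$, including $u=v$. Since
$\Tr_{\In_v}\rho_v=\Id$, the new weight summed over $a_v$ is then the old
one, for each $x_v$. So their quotient is a law from which $a_v$ can be
drawn.
\end{enumerate}
[Indexing by the set of vertices already called, regardless of their
order, is an idea of Wechs, Dourdent, Abbott and Branciard \cite{WDAB21}.]

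Write $\rho_K=\prod_{v\in K}\rho_v$. We take the strong components in a
topological order. Let $R$ be one of them, and let $A$ be the union of the
previous ones. It is enough to transform $(A,\rho_A)$ into $(A\cup
R,\rho_{A\cup R})$, since we then end with $(V,W)$, whose weight is
$p(a|x)$.

\emph{Case (a).} Let $z$ meet all the circuits of $R$, and let
$1,\dots,n$ be the other vertices of $R$, in a topological order of $R-z$.
We shall define a projector $U_i$ which tells whether $i$ must be called
before $z$. Let $\Sigma_n=L_z$ and, for $i=n,\dots,1$, let $\Sigma_{i-1}$
be spanned by the operators
\[
\Tr_{\In_i\Out_i}[Y\rho_iM]\qquad(Y\in\Sigma_i,~M\in\mathcal M_i).
\]
The elements of $\Sigma_i$ act on
$\Out_A\otimes\Out_z\otimes\Out_{\{1,\dots,i\}}$. From the description of
$\mathcal M_i$, and since $\Id\in L_i$, the space $\Sigma_{i-1}$ is
spanned by the slices of $\Sigma_i$ along $\Out_i$ and by the products
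$Y'\ell$, where $Y'$ is a variation of $\Sigma_i$ along $\Out_i$ and
$\ell\in L_i$. If $j\in A$ or $1\leq j\leq i$, then $L_j$ is trivial on
$\Out_i$. A descending induction now shows that $\Sigma_i$ commutes with
$L_j$ for these $j$, contains $\Id$, and is closed under adjoints. By
(\ref{eq:zero}) with $C=R$, the variations of $\Sigma_0$ along $\Out_z$
vanish. Since the slices of $\Sigma_i$ along $\Out_i$ lie in
$\Sigma_{i-1}$, it follows that
\begin{equation}\label{eq:z}
\textrm{each $\Sigma_i$ is trivial on $\Out_z$.}
\end{equation}

Let $\X_i$ be the algebra generated by $\Sigma_i$. For $i\geq1$, let
$\Y_i\subseteq\X_{i-1}$ be the algebra generated by the slices of
$\Sigma_i$ along $\Out_i$; it contains the slices of $\X_i$. The two-sided
ideal of $\Y_i$ generated by the variations of $\Sigma_i$ is of the form
$U_i\Y_i$, for a central orthogonal projector $U_i$ of $\Y_i$, because
$\Y_i$ is a $*$-algebra of finite dimension. So $U_i$ commutes with
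$\X_i$, and $(\Id-U_i)\X_i$ is trivial on $\Out_i$. The algebra $\Y_i$
commutes with $L_j$ for $j\in A$ and $1\leq j\leq i$, hence
\begin{equation}\label{eq:early}
\textrm{$U_i$ commutes with $\rho_A$ and with $\rho_1,\dots,\rho_i$.}
\end{equation}
Furthermore, $U_i$ is a sum of products $Y_1Y'Y_2$, with $Y_1,Y_2\in\Y_i$
and $Y'$ a variation. For $\ell\in L_i$ we have
$Y_1Y'Y_2\ell=Y_1(Y'\ell)Y_2$, so $U_iL_i\subseteq\X_{i-1}$. By
(\ref{eq:z}), the operators $\rho_z$, $U_i$ and $U_i\rho_i$ are thus all
trivial on $\Out_z$.

Let us say that $\rho_z$ and the operators $U_j$, $\Id-U_j$ and
$U_j\rho_j$ with $j>i$ are \emph{later} than $i$. Their slices along
$\In_R\otimes\Out_{\{i+1,\dots,n\}}$ belong to $\X_i$. Consequently, if
$Z$ is a product of operators later than $i$, then
\begin{equation}\label{eq:late}
\textrm{$U_i$ commutes with $Z$, and $(\Id-U_i)Z$ is trivial on $\Out_i$.}
\end{equation}

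For $J\subseteq\{1,\dots,n\}$, let $Z_j^J=U_j\rho_j$ if $j\in J$, and
$Z^J_j=\Id-U_j$ otherwise. We first realize, for $i=0,\dots,n$, the list
\begin{equation}\label{eq:first}
\big(A\cup J,~\rho_AZ^J_1\cdots Z^J_i\big),\qquad J\subseteq\{1,\dots,i\}.
\end{equation}
To go from $i-1$ to $i$, we split each operator $Y$ into $YU_i$ and
$Y(\Id-U_i)$, and we call $i$ in the first part. Once $i=n$ is reached, we
call $z$ in each piece. We then realize, for $i=0,\dots,n$, the list
\begin{equation}\label{eq:second}
\big(A\cup\{z,1,\dots,i\}\cup J,~
\rho_A\rho_z\rho_1\cdots\rho_iZ^J_{i+1}\cdots Z^J_n\big),
\quad J\subseteq\{i+1,\dots,n\}.
\end{equation}
To go from $i-1$ to $i$, we call $i$ in each piece with $i\notin J$, and
we merge the result with the piece of index $J\cup i$, using
$(\Id-U_i)\rho_i+U_i\rho_i=\rho_i$.

These operations are allowed. By (\ref{eq:early}) and (\ref{eq:late}), the
factors of each product commute, so the product is positive semidefinite,
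and it commutes with the operator $\rho_v$ of the vertex being called. All
the factors in (\ref{eq:first}), as well as $\rho_z$, are trivial on
$\Out_z$. Finally, let $u\in\{1,\dots,n\}$ be a vertex that is not yet
called or is being called. Either no factor involves $\Out_u$, or the
factor $\Id-U_u$ is present and all the factors involving $\Out_u$ are
later than $u$. In both cases the product is trivial on $\Out_u$, by
(\ref{eq:late}). For $i=n$, the list (\ref{eq:second}) is reduced to
$(A\cup R,\rho_{A\cup R})$.

\emph{Case (b).} We use the block decomposition of commuting operators, as
in \cite{BV05}. For each sibling class $\Gamma$, let $\X_\Gamma$ be the
algebra on $\Out_A$ generated by the slices along $\Out_R$ of the spaces
$L_v$, $v\in\Gamma$. Vertices in distinct classes have no common parent in
$R$, so these algebras commute with each other. They also commute with
$\rho_A$. A \emph{cell} is a non-zero product $E=\prod_\Gamma E_\Gamma$,
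where $E_\Gamma$ is a minimal central projector of $\X_\Gamma$. The cells
sum to $\Id$, and they commute with $\rho_A$ and with $\rho_v$ for
$v\in R$. We split $(A,\rho_A)$ into the pieces $(A,E\rho_A)$.

Fix a cell $E$, and say that an edge $uv$ of $R$ is \emph{active} if
$E\rho_v$ is not trivial on $\Out_u$. Suppose that some circuit $C$ has
only active edges. By (b), its vertices have disjoint sets of parents in
$R$. In particular, the only parent of $v\in C$ on $C$ is its predecessor
$u$. Since $uv$ is active, $\rho_v$ has a slice $Y_v$ along $\In_v$ and
the outputs of its parents in $R$ such that $EY_v\neq0$, taken against a
product operator whose factor on $\Out_u$ has trace zero. Applying
(\ref{eq:zero}) to $C$, and slicing along $\Out_{R\setminus C}$, we get
$\prod_{v\in C}Y_v=0$. But the algebras $E\X_\Gamma$ commute, have the
same unit $E$, and are isomorphic to full matrix algebras. Their tensor
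product is simple, so the multiplication map is injective on it. As the
vertices of $C$ lie in distinct classes, this gives $\prod_{v\in
C}EY_v\neq0$, a contradiction.

So in each cell the active edges form a graph without circuits, and we can
call the vertices of $R$ in a topological order of this graph. We obtain
the pieces $(A\cup R,E\rho_{A\cup R})$, and it remains to merge them.\cqfd

\begin{rem}
Theorem~\ref{intro:one} follows from (a), and Theorem~\ref{theo:main}
shows that one vertex cannot be replaced by two in this condition.
\end{rem}

\begin{rem}
Condition (b) implies that $R$ is chordless, since the initial vertex of a
chord has two children on the circuit. It is thus a strengthening of the
hypothesis of Conjecture~\ref{conj} under which the conclusion holds. In
the graph of Theorem~\ref{theo:main}, no circuit contains two consecutive
tests, but the nine tests form a single sibling class.
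\end{rem}

\section{Comments}\label{sec:comments}

\subsection{Role of contextuality}

The construction of Section~\ref{sec:main} works for all non-zero vectors
satisfying (\ref{eq:orth}) and every unit vector $\psi$. Let
$\pi_i=\langle\psi,P_i\psi\rangle$. By the three cases of the proof, the
right-hand side of (\ref{eq:inequality}) minus its left-hand side is
\[
\sum_{k}(1-\pi_{3k}-\pi_{3k+2}-\pi_{3k+4}-\pi_{3k+7})-(1-\pi_1-\pi_4-\pi_7)
=2-\sum_i\pi_i .
\]
So the causal inequality becomes $\sum_i\pi_i\leq2$, which is the
non-contextuality inequality of the complement of a $9$-cycle studied by
Cabello, Danielsen, L\'opez-Tarrida and Portillo \cite{CDLP13}. It holds
when the $P_i$ commute, since among three distinct indices two are not
consecutive. Its largest quantum value is $1+1/\cos(\pi/9)$
\cite{CDLP13}, and vectors attaining it violate (\ref{eq:inequality}) by
about $0.064$. The vectors of Section~\ref{sec:main} give a smaller
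difference between the two sides, but an unbounded ratio.

\subsection{Flows of causal structures}

The \emph{superflow} of a graph \cite{BW24} is obtained by repeatedly
deleting a vertex without parents, together with some edges entering its
children, in all the ways that leave a siblings-on-cycles graph. Baumeler
and Wolf prove that if this always ends with a single vertex, then the
classical processes on the graph only produce causal correlations.
Subgraphs of chordless graphs are chordless, and a chordless
siblings-on-cycles graph has a vertex without parents \cite{TB23}. So the
graph of Theorem~\ref{theo:main} satisfies their criterion, which
therefore does not extend to quantum processes either.

\subsection{Unitary processes}

Conjecture~\ref{conj} remains false if $W$ is required to be a unitary
channel. In the model of Section~\ref{sec:main}, let $\hat
Q_v=\sum_yQ_v(y)\otimes\pr y$. For each vertex $v$ of $D$, add a vertex
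$\lambda_v$ without parents which sends a qubit, and let $X_v$ be the bit
flip on this qubit. Apply the unitary operator
\[
\prod_v\big[(\Id-\hat Q_v)\otimes\Id+\hat Q_v\otimes X_v\big],
\]
whose factors commute, and deliver the qubit of $\lambda_v$ to $v$ and the
space $\Out_V$ to a new vertex without children. The input of $v$ depends
exactly on $\lambda_v$ and on the parents of $v$ in $G$. A unitary channel
is the product of its commuting marginals \cite{BLO21}, so we obtain a
faithful model, on a graph with the same circuits as $G$ and no chord. It
is consistent: once the last vertex discards its input and each
$\lambda_v$ prepares a state $\sigma_v$, what remains is the original
process followed by the local channels $b\mapsto X_v^b\sigma_vX_v^b$. With
$\sigma_v=\pr0$ we recover the correlation of Theorem~\ref{theo:main}.

\end{document}
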